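\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbI}{\mathbb I}
\newcommand{\dd}{\mathrm d}
\newcommand{\Om}{\varOmega}
\newcommand{\Ga}{\varGamma}
\newcommand{\Dev}{\R_{\rm dev}^{d\times d}}
\newcommand{\GL}{{\rm GL}^+(d)}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tdot}{\,\vdots\,}
\newcommand{\vv}{{\bm v}}
\newcommand{\uu}{{\bm u}}
\newcommand{\ww}{{\bm w}}
\newcommand{\xx}{{\bm x}}
\newcommand{\yy}{{\bm y}}
\newcommand{\zz}{{\bm z}}
\newcommand{\ee}{{\bm e}}
\newcommand{\nn}{{\bm n}}
\newcommand{\ff}{{\bm f}}
\newcommand{\GR}{{\bm g}}
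\newcommand{\FF}{{\bm F}}
\newcommand{\LL}{{\bm L}}
\newcommand{\TT}{{\bm T}}
\newcommand{\MM}{{\bm M}}
\newcommand{\XX}{{\bm X}}
\newcommand{\Fe}{\FF_{\!\rm e}}
\newcommand{\Fp}{\FF_{\!\rm p}}
\newcommand{\Fez}{\FF_{\!{\rm e},0}}
\newcommand{\Fpz}{\FF_{\!{\rm p},0}}
\newcommand{\Lp}{\LL_{\rm p}}
\newcommand{\RR}{\mathscr R}
\newcommand{\DD}{\mathscr D}
\newcommand{\Step}[1]{\medskip\noindent{\it #1}.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Quasistatic Eulerian hypoplasticity\\[.2em]
by transport and convex minimization}

\bigskip\bigskip

{\small
\noindent{\bf Abstract}.
A short proof is given of Roub\'\i\v cek's theorem on existence, regularity and
energy balance for weak solutions of quasistatic Eulerian viscoplasticity at
large strains. For a frozen elastic strain, the velocity and the plastic rate
minimize a convex functional. For frozen rates, the elastic strain solves a
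linear ordinary differential equation along characteristics. Alternating the two
gives an explicit scheme which converges in a single limit passage. No
regularization, Galerkin approximation, strong convergence of the rates, or
Healey-Kr\"omer lemma is needed. The original statement fails in three borderline
cases. Counterexamples are given, and the theorem is proved with these cases
amended.

\medskip

\noindent{\it AMS Subject Classification:} 35Q49, 35Q74, 74A30, 74C20, 74H20.
}

\section{Introduction}

Rocks, ice and hot metals can flow so far that their initial shape ceases to be a
useful reference. It is then natural to work in the current (Eulerian)
configuration, with the velocity, the plastic distortion rate and the elastic
strain as unknowns. T.~Roub\'\i\v cek \cite{R22} analysed a quasistatic model of
this kind under the name {\it hypoplasticity}. Its stored energy is nonconvex and
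singular under infinite compression, and its dissipation contains gradients of
both rates. The main result, \cite[Prop.~4.3]{R22}, provides global weak
solutions, Sobolev regularity of the elastic strain, the energy balance, and a
reconstruction of the plastic distortion.

The proof in \cite{R22} truncates the stresses and the density, adds an
$r$-Laplacian to the transport equation, and takes limits in two nested Galerkin
approximations. It needs three rounds of a~priori estimates, strong convergence of
both rates, and the determinant bound of Healey and Kr\"omer \cite{HK}. We know of
no other proof of this result. Later work on related dynamical models uses
regularized semi-Galerkin schemes, in which the transport equations are left
undiscretized \cite{RS,RT}, or a regularized implicit time discretization for
convex or polyconvex energies \cite{R24}.

The present proof has three ingredients:
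\begin{itemize}
\item[---] The velocity is Lipschitz in space, so the transport equation is a
{\it linear ordinary differential equation} along the flow. Solving it in the
Banach algebra $W^{1,m}$, $m>d$, gives the Sobolev regularity, and Liouville's
formula controls the determinant.
\item[---] The momentum equation and the flow rule together form one {\it convex
minimization problem}. Weak convergence of the rates is enough to pass to the
limit in it.
\item[---] An {\it explicit scheme} alternates the two problems and stops if the
strain leaves a fixed compact set. No discrete energy inequality is needed: the
energy balance of the limit shows that, for small steps, the scheme does not stop.
\end{itemize}
The tools are classical: characteristics, the direct method, and Euler's polygons
as in Peano's theorem. Time stepping along characteristics is familiar from
\cite{Pir}, and incremental minimization for an Eulerian velocity combined with a
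flow map is used in \cite{BKS}. The energy identity, the estimate of the bulk
load, and the idea of removing a cut-off a~posteriori come from \cite{R22}. We
derive all of them below and use no result of that paper.

The statement of \cite[Prop.~4.3]{R22} cannot be proved verbatim, because it is
false in three borderline cases. We amend it as follows.
\begin{itemize}
\item[(A)] The plastic potential $\zeta$ has to be superlinear. This covers every
growth exponent $q_0>1$ of \cite{R22}. For $\zeta=|\cdot|$, admitted there with
$q_0=1$, there may be no solution (Remark~\ref{rem-A}).
\item[(B)] The time derivative of the plastic distortion is always $L^2$ in time.
It is $L^p$ in time, as claimed in \cite{R22}, unless the domain admits a nonzero
affine field tangent to its boundary and the loads fail to be $L^p$ in time. In
that case the claim can fail (Remark~\ref{rem-B}).
\item[(C)] Solutions exist for every $r>d$, but the $W^{1,r}$-regularity of the
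elastic strain is obtained for $r\le p$, and $W^{1,p}$-regularity otherwise. Step~5
of \cite{R22} tacitly needs $r\le\min(p,q)$ in its H\"older inequality. The claim
is false for $d=3$ and $r>6(p{-}1)$ (Remark~\ref{rem-C}). We do not decide it for
the remaining $r>p$.
\end{itemize}
In other respects our hypotheses are weaker than the original ones.

Section~\ref{sec-model} recalls the model, Section~\ref{sec-anal} contains the
theorem and its proof, and Section~\ref{sec-ex}, which the proof does not use,
gives the counterexamples. The notation follows \cite{R22}:

\begin{center}\small
\begin{tabular}{ll@{\qquad}ll}
\hline
$\vv$ & velocity & $\varphi$ & stored energy\\
$\ee(\vv)$ & symmetric part of $\nabla\vv$ & $\xi,\ \zeta$ & viscous and plastic potentials\\
$\Fe,\ \Fp$ & elastic strain, plastic distortion & $\TT,\ \MM$ & elastic Cauchy and Eshelby stresses\\
$\Lp$ & plastic distortion rate & $\GR,\ \ff$ & bulk and surface loads\\
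$\varrho$ & mass density & $\Dev$ & trace-free matrices\\
$\dot{(\ )}$ & $\partial_t+\vv{\cdot}\nabla$ & $\GL$ & matrices with positive determinant\\
\hline
\end{tabular}
\end{center}

\section{The model in terms of rates}\label{sec-model}

The body fills a fixed domain $\Om\subset\R^d$ with boundary $\Ga$ and outer
normal $\nn$. We put $I=[0,T]$ and $Q=I\times\Om$. The deformation gradient
$\Fe\Fp$ has convective derivative $(\nabla\vv)\Fe\Fp$, and the plastic distortion
evolves by
\begin{equation}\label{Fp}
\dot\FF_{\!\rm p}=\Lp\Fp,\qquad \Fp(0)=\Fpz .
\end{equation}
This allows one to eliminate $\Fp$. With
$$
\TT(F)=\varphi'(F)F^\top+\varphi(F)\bbI,\qquad \MM(F)=F^\top\varphi'(F),\qquad
\mathfrak H=\nu|\nabla\ee(\vv)|^{p-2}\nabla\ee(\vv),
$$
the system of \cite{R22} is
\begin{subequations}\label{sys}
\begin{align}
&\Div\bm\varSigma+\varrho\GR=\bm0,\qquad
\bm\varSigma=\TT(\Fe)+\xi'(\ee(\vv))-\Div\mathfrak H,\qquad
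\varrho=\varrho_0/\!\det\Fe,\label{sys-v}\\
&\dot\FF_{\!\rm e}=(\nabla\vv)\Fe-\Fe\Lp,\qquad \Fe(0)=\Fez,\label{sys-F}\\
&\partial\zeta(\Lp)-\Div\big(\mu|\nabla\Lp|^{q-2}\nabla\Lp\big)\ni\MM(\Fe),
\label{sys-L}
\end{align}
\end{subequations}
where $\zeta=+\infty$ outside $\Dev$. On $\Ga$ one imposes $\vv{\cdot}\nn=0$,
Navier friction with coefficient $\kappa$ and traction $\ff$, and the natural
conditions for the gradient terms; see Definition~\ref{def}.

The dissipation potential of the pair $\uu=(\vv,\LL)$ is
$\RR(\uu)=\Phi(\vv)+\Psi(\LL)$, where
$$
\Phi(\vv)=\int_\Om\xi(\ee(\vv))+\frac\nu p|\nabla\ee(\vv)|^p\,\dd x
+\int_\Ga\frac\kappa2|\vv|^2\,\dd S,\qquad
\Psi(\LL)=\int_\Om\zeta(\LL)+\frac\mu q|\nabla\LL|^q\,\dd x .
$$
The dissipation rate is
$$
\DD(\uu)=\int_\Om\xi'(\ee(\vv)){:}\ee(\vv)+\nu|\nabla\ee(\vv)|^p
+\partial\zeta(\LL){:}\LL+\mu|\nabla\LL|^q\,\dd x+\int_\Ga\kappa|\vv|^2\,\dd S .
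$$
Here $\partial\zeta(L){:}L$ is single-valued and equals the derivative of
$\lambda\mapsto\zeta(\lambda L)$ at $\lambda=1$, whose existence is assumed below.
With $E(t)=\int_\Om\varphi(\Fe(t))\,\dd x$, the {\it energy balance} reads
\begin{equation}\label{energy}
\frac{\dd E}{\dd t}+\DD(\vv,\Lp)
=\int_\Om\varrho\GR{\cdot}\vv\,\dd x+\int_\Ga\ff{\cdot}\vv\,\dd S .
\end{equation}

\section{Analysis -- transport and minimization}\label{sec-anal}

We write $\|\cdot\|_s$ for the norm of $L^s(\Om)$ and $\|\cdot\|_\Ga$ for that of
$L^2(\Ga)$, and we usually omit target spaces. The conjugate exponent is $s'$. The
Sobolev exponent $s^*$ is $ds/(d{-}s)$ for $s<d$, any large finite number for
$s=d$, and $\infty$ for $s>d$. Throughout, $\Om$ is smooth and bounded, $d=2,3$,
and $p,q,r\in(d,\infty)$. The rates lie in the reflexive separable space
$U=V\times W$, where
\begin{align*}
V&=\{\vv\in W^{2,p}(\Om;\R^d);\ \vv{\cdot}\nn=0\text{ on }\Ga\},&
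\|\vv\|_V&=\|\nabla\ee(\vv)\|_p+\|\vv\|_\Ga,\\
W&=W^{1,q}(\Om;\Dev),&\|\LL\|_W&=\|\nabla\LL\|_q+\|\LL\|_1 .
\end{align*}
These norms are equivalent to the usual ones by Poincar\'e's inequality. For $V$,
note that $\partial_j\partial_kv_i=\partial_je_{ik}+\partial_ke_{ij}-\partial_ie_{jk}$
and that an affine function vanishing on $\Ga$ is zero. We have
$V\subset C^1(\overline\Om)$ and $W\subset C(\overline\Om)$. We also use the
following consequence of the H\"older and Sobolev inequalities:
\begin{equation}\label{mult}
\|ab\|_{W^{1,s}}\le C\|a\|_{W^{1,m}}\|b\|_{W^{1,s}}
\qquad\text{if }m>d\text{ and }1\le s\le m .
\end{equation}

Both \eqref{Fp} and \eqref{sys-F} have the form $\dot G=BG$, $G(0)=G_0$. A {\it
weak solution} of this problem is a function $G\in L^\infty(I;L^s)$ such that
\begin{equation}\label{weak-G}
\int_Q G{\cdot}\big(\partial_t\psi+(\vv{\cdot}\nabla)\psi+(\Div\vv)\psi\big)
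+BG{\cdot}\psi\,\dd x\,\dd t=-\int_\Om G_0{\cdot}\psi(0)\,\dd x
\end{equation}
for all smooth $\psi$ with $\psi(T)=0$.

\begin{lemma}[Transport]\label{lem}
Let $d<m<\infty$, $1<s<\infty$, $\vv\in L^2(I;V)$,
$B\in L^2(I;W^{1,m}(\Om;\R^{n\times n}))$ and $G_0\in L^s(\Om;\R^n)$.
\begin{itemize}
\item[\rm(a)] There is exactly one weak solution $G$. It is obtained by solving
$\dot G=BG$ as an ordinary differential equation along the trajectories of $\vv$.
\item[\rm(b)] If $G_0\in W^{1,s}$ and $s\le m$, then for a.a.\ $t$
$$
\|G(t)\|_{W^{1,s}}\le C,\qquad
\|\partial_tG(t)\|_s\le C\big(\|\vv(t)\|_\infty+\|B(t)\|_\infty\big),
$$
with $C$ uniform over bounded sets of $\vv$, $B$ and $G_0$.
\end{itemize}
\end{lemma}

\begin{proof}
The field $\vv$ lies in $L^1(I;C^1(\overline\Om))$ and is tangent to $\Ga$. Hence
$\partial_t\yy=\vv(t,\yy)$, $\yy(0,\XX)=\XX$, defines $C^1$-diffeomorphisms
$\yy(t)$ of $\overline\Om$. The gradients of $\yy(t)$ and of its inverse are
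bounded by $C\exp\int_I\|\nabla\vv\|_\infty\dd t$. So composition with these maps
is bounded on all the spaces $L^s$ and $W^{1,s}$, uniformly in $t$. Write
$\widehat G(t,\XX)=G(t,\yy(t,\XX))$, and likewise for other functions. The
Jacobian $J=\det\nabla\yy$ satisfies $\partial_tJ=J\,\widehat{\Div\vv}$.

By \eqref{mult}, $W^{1,m}(\Om;\R^{n\times n})$ is a Banach algebra, and
$\widehat B$ is an integrable function with values in it. The linear equation
$\partial_tP=\widehat BP$, $P(0)=\bbI$, therefore has a solution
$P\in C(I;W^{1,m})$, bounded by Gronwall's inequality. Define $G$ by
$\widehat G=PG_0$. Then $G\in L^\infty(I;L^s)$, and \eqref{mult} gives the first
bound in (b).

The substitution $\xx=\yy(t,\XX)$ turns \eqref{weak-G} into
$$
\int_Q\widehat G{\cdot}\partial_t(J\widehat\psi)
+\widehat B\widehat G{\cdot}J\widehat\psi\,\dd X\,\dd t
=-\int_\Om G_0{\cdot}\psi(0)\,\dd X .
$$
For $\widehat G=PG_0$ this is integration by parts in $t$. Conversely, by density,
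any weak solution satisfies \eqref{weak-G} for all
$\psi\in H^1(I;L^{s'})\cap L^2(I;W^{1,s'})$ with $\psi(T)=0$. So $\widehat\psi$
may be any smooth function vanishing at $T$. Thus $Z=J\widehat G$ solves
$\partial_tZ=(\widehat B+\widehat{\Div\vv}\,\bbI)Z$, $Z(0)=G_0$, for a.a.\ $\XX$,
whence $Z=JPG_0$. This proves (a). The second bound in (b) follows from
$\partial_tG=BG-(\vv{\cdot}\nabla)G$.
\end{proof}

\begin{definition}[Weak solutions to \eqref{sys}]\label{def}
A triple $(\vv,\Fe,\Lp)\in L^2(I;V)\times L^\infty(I;L^r)\times L^\infty(I;W)$
with $\det\Fe>0$ a.e.\ and $\varrho=\varrho_0/\!\det\Fe\in L^\infty(Q)$ is a weak
solution if \eqref{sys-F} holds in the sense of \eqref{weak-G} and
\begin{subequations}\label{weak}
\begin{align}
&\int_Q\big(\TT(\Fe)+\xi'(\ee(\vv))\big){:}\nabla\widetilde\vv
+\mathfrak H\tdot\nabla\ee(\widetilde\vv)-\varrho\GR{\cdot}\widetilde\vv\,\dd x\,\dd t
=\int_{I\times\Ga}(\ff-\kappa\vv){\cdot}\widetilde\vv\,\dd S\,\dd t,\label{weak-v}\\
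&\int_I\Psi(\widetilde\LL)-\Psi(\Lp)\,\dd t\ge
\int_Q\MM(\Fe){:}(\widetilde\LL-\Lp)\,\dd x\,\dd t\label{weak-L}
\end{align}
\end{subequations}
for all smooth $\widetilde\vv$ with $\widetilde\vv{\cdot}\nn=0$ and all
$\widetilde\LL\in L^\infty(I;W)$.
\end{definition}

This is \cite[Def.~4.2]{R22}, with the misprinted sign of the pressure term
brought into agreement with \eqref{sys-v}. We assume, for some $\epsilon>0$ and
$\varkappa\ge2$:
\begin{subequations}\label{ass}
\begin{align}
&\varphi\in C^1(\GL),\qquad\varphi(F)\ge\epsilon/(\det F)^\varkappa,\label{ass-phi}\\
&\xi\in C^1(\R^{d\times d}_{\rm sym})\text{ is convex},\qquad\xi(0)=0,\\
&\zeta:\Dev\to[0,\infty)\text{ is convex},\qquad\zeta(0)=0,\qquad
\lim_{|L|\to\infty}\zeta(L)/|L|=\infty,\notag\\
&\qquad\lambda\mapsto\zeta(\lambda L)\text{ is differentiable at }\lambda=1
\text{ for each }L\in\Dev,\\
&\nu,\mu>0,\qquad\kappa\in L^\infty(\Ga),\qquad\operatorname{ess\,inf}\kappa>0,\\
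&\GR\in L^2(I;L^{\varkappa'}(\Om;\R^d)),\qquad\ff\in L^2(I{\times}\Ga;\R^d),\\
&\Fez\in W^{1,r}(\Om;\R^{d\times d}),\qquad
\min\nolimits_{\overline\Om}\det\Fez>0,\qquad\varrho_0\in L^\infty(\Om).
\end{align}
\end{subequations}
Apart from (A), these conditions follow from those of \cite{R22}, where
$\varkappa>rd/(r{-}d)$, $\GR$ is $L^{2\varkappa/(\varkappa-2)}$ in time, and
growth bounds are imposed on the viscous and plastic potentials.

\begin{proposition}[Existence, regularity and energy balance]\label{prop}
Let \eqref{ass} hold, and put $\bar r=\min(r,p)$.
\begin{itemize}
\item[\rm(i)] There is a weak solution with $\Fe\in C(\overline Q;\GL)$,
$\nabla\Fe\in L^\infty(I;L^{\bar r})$ and $\partial_t\Fe\in L^2(I;L^{\bar r})$. It
satisfies \eqref{energy} integrated over $[0,t]$ for every $t\in I$.
\item[\rm(ii)] If $\Fpz\in L^s(\Om;\R^{d\times d})$, $1<s<\infty$, and
$\det\Fpz=1$ a.e., then \eqref{Fp} has a unique weak solution
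$\Fp\in L^\infty(I;L^s)$, and $\det\Fp=1$ a.e.\ on $Q$.
\item[\rm(iii)] If moreover $\Fpz\in W^{1,s}(\Om;\R^{d\times d})$, then
$\operatorname{ess\,inf}_Q\det(\Fe\Fp)>0$ and
\begin{gather*}
\Fp\in L^\infty(I;W^{1,s})\cap W^{1,\bar p}(I;L^s),\qquad
\Fe\Fp\in L^\infty(I;W^{1,\min(s,\bar r)}),\\
\partial_t(\Fe\Fp)\in L^2(I;L^{s^*\bar r/(s^*+\bar r)})+L^{\bar p}(I;L^s).
\end{gather*}
This always holds with $\bar p=2$. It holds with $\bar p=p$ if $V$ contains no
nonzero affine field, or if $\GR\in L^p(I;L^{\varkappa'})$ and
$\ff\in L^p(I;L^2(\Ga))$.
\end{itemize}
\end{proposition}

In (iii), the exponent $\min(s,r)$ is at least the exponent
$\min(s,s^*r/(s^*{+}r))$ of \cite{R22}. The target space $\Dev$ printed there for
$\Fp$ is read as $\R^{d\times d}$, since \eqref{Fp} does not preserve the trace.

\begin{proof}
Steps 1--4 prove (i), with $\min(r,p,q)$ in place of $\bar r$. Step~5 is needed
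only for the additional regularity when $r>q$ or $s>q$, and Step~6 gives (ii) and
(iii).

\Step{Step 1: the two subproblems}
For $\FF\in C(\overline\Om;\GL)$ put
$$
N(\FF)=\max\nolimits_{\overline\Om}\big(|\FF|+1/\!\det\FF\big).
$$
A bound on $N(\FF)$ confines the values of $\FF$ to a compact subset of $\GL$.

{\it Given rates.} For $\uu=(\vv,\LL)\in L^2(I;U)$, let $\FF[\uu]$ be the solution
of \eqref{sys-F} with $\Lp=\LL$. It is provided by Lemma~\ref{lem} with
$BG=(\nabla\vv)G-G\LL$ and $m=s=\min(r,p,q)$. The space
$L^\infty(I;W^{1,m})\cap H^1(I;L^m)$ embeds compactly into $C(\overline Q)$ for
$m>d$; see \cite[Cor.~4]{Sim}. Hence
\begin{equation}\label{compact}
\uu\mapsto\FF[\uu]\ \text{ maps bounded sets of }L^2(I;U)
\text{ to precompact sets of }C(\overline Q).
\end{equation}
Along a trajectory, $\FF=\FF[\uu]$ satisfies
$|\dot\FF|\le(|\nabla\vv|+|\LL|)|\FF|$. Since $\operatorname{tr}\LL=0$,
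Liouville's formula gives $(\det\FF)^{\textstyle\cdot}=(\det\FF)\Div\vv$. So
$\det\FF>0$ and
\begin{equation}\label{N}
N(\FF(t))\le N(\Fez)\exp\Big(C\int_0^t\|\uu\|_U\,\dd t'\Big).
\end{equation}

{\it Given strain.} The functionals $\Phi$ and $\Psi$ are convex and continuous,
and they vanish at zero. Since $\xi(e)\ge\xi'(0){:}e$, $p>2$, and $\zeta$ is
superlinear, there is $c>0$ with
\begin{equation}\label{coerc}
\Phi(\vv)\ge c\|\vv\|_V^2-C,\qquad
\Psi(\LL)\ge K\|\LL\|_W-C_K\quad\text{for every }K>0 .
\end{equation}
For $\FF\in C(\overline\Om;\GL)$, $\GR\in L^{\varkappa'}(\Om)$ and
$\ff\in L^2(\Ga)$, define $\ell=\ell(\FF,\GR,\ff)\in U^*$ by
$$
\langle\ell,(\vv,\LL)\rangle=\int_\Om\frac{\varrho_0\,\GR{\cdot}\vv}{\det\FF}
-\TT(\FF){:}\nabla\vv+\MM(\FF){:}\LL\,\dd x+\int_\Ga\ff{\cdot}\vv\,\dd S .
$$
By \eqref{coerc} and the direct method, $\RR-\ell$ has a minimizer $(\vv,\LL)$ on
$U$. The problem splits into one for $\vv$ and one for $\LL$. Comparing each with
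zero and using \eqref{coerc}, we see that every minimizer satisfies
\begin{equation}\label{min-bound}
\|\vv\|_V\le C\big(1+\|\GR\|_{\varkappa'}+\|\ff\|_\Ga\big),\qquad\|\LL\|_W\le C,
\end{equation}
where $C$ depends on $\FF$ only through a bound for $N(\FF)$.

We shall find $\uu\in L^2(I;U)$ such that, with $\FF=\FF[\uu]$ and for a.a.\ $t$,
\begin{equation}\label{P}
\uu(t)\ \text{ minimizes }\ \RR-\ell(t)\ \text{ on }U,\qquad\text{where }\
\ell(t)=\ell(\FF(t),\GR(t),\ff(t)).
\end{equation}

\Step{Step 2: energy balance and an a~priori bound}
Let $\uu=(\vv,\LL)\in L^2(I;U)$ satisfy \eqref{P} for a.a.\ $t\in(0,\tau)$, where
$0\le\tau\le T$. For fixed $t$, the function $\lambda\mapsto\RR(\lambda\uu)$ has
derivative $\DD(\uu)$ at $\lambda=1$. Differentiation under the integral is
allowed because $\nabla\vv$ and $\LL$ are bounded on $\Om$ and $\xi$, $\zeta$ are
locally Lipschitz. Minimality and convexity give, respectively,
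$$
\DD(\uu)=\langle\ell,\uu\rangle\qquad\text{and}\qquad\DD(\uu)\ge\RR(\uu).
$$
The function $\FF$ belongs to $H^1(Q)$ and takes values in a compact subset of
$\GL$. By the chain rule,
$$
\partial_t\varphi(\FF)+\Div(\varphi(\FF)\vv)
=\varphi'(\FF){:}\big((\nabla\vv)\FF-\FF\LL\big)+\varphi(\FF)\Div\vv
=\TT(\FF){:}\nabla\vv-\MM(\FF){:}\LL .
$$
Integrate over $\Om$, use $\vv{\cdot}\nn=0$, and add
$\DD(\uu)=\langle\ell,\uu\rangle$. This shows that $E$ is absolutely continuous
and that \eqref{energy} holds a.e.\ on $(0,\tau)$.

By \eqref{ass-phi}, $\|\varrho\|_\varkappa\le CE^{1/\varkappa}$. So the right-hand
side of \eqref{energy} is at most
$C(E^{1/\varkappa}\|\GR\|_{\varkappa'}+\|\ff\|_\Ga)\|\vv\|_V$. Young's inequality,
\eqref{coerc} and $E^{2/\varkappa}\le1+E$ yield
$$
\frac{\dd E}{\dd t}+\frac c2\|\vv\|_V^2+\|\LL\|_W
\le C\big(1+\|\GR\|_{\varkappa'}^2+\|\ff\|_\Ga^2\big)(1+E).
$$
Gronwall's inequality bounds $\int_0^\tau\|\uu\|_U\,\dd t$. By \eqref{N},
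\begin{equation}\label{R}
N(\FF(t))\le R\qquad\text{for all }t\in[0,\tau],
\end{equation}
where $R$ depends only on the data, and not on $\uu$ or $\tau$.

\Step{Step 3: an explicit scheme}
Let $h=T/n$ and $t_k=kh$. Let $\GR_h$ and $\ff_h$ be the averages of the loads
over the intervals $[t_k,t_{k+1})$. They converge to $\GR$ and $\ff$ in
$L^2(I;L^{\varkappa'})$ and $L^2(I{\times}\Ga)$. We construct a piecewise constant
$\uu_h$ and $\FF_h=\FF[\uu_h]$ for $k=0,\dots,n{-}1$ in turn. By
Lemma~\ref{lem}(a), $\FF_h(t_k)$ is determined by $\uu_h$ on $[0,t_k)$. Put
$$
\ell_h(t)=\ell\big(\FF_h(t_k),\GR_h(t),\ff_h(t)\big)\qquad\text{for }t\in[t_k,t_{k+1}).
$$
If $N(\FF_h(t_k))\le R+1$, let $\uu_h$ on $[t_k,t_{k+1})$ be any minimizer of
$\RR-\ell_h(t_k)$. Otherwise {\it stop}: set $\tau_h=t_k$ and $\uu_h=0$ on
$[t_k,T]$. If the scheme never stops, set $\tau_h=T$.

By \eqref{min-bound}, $\uu_h$ is bounded in $L^2(I;U)$. By \eqref{N}, the values
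of all $\FF_h$ lie in one compact subset of $\GL$. By \eqref{compact}, along a
subsequence $h\to0$,
$$
\uu_h\rightharpoonup\uu\ \text{ in }L^2(I;U),\qquad
\FF_h\to\FF\ \text{ in }C(\overline Q),\qquad\tau_h\to\tau .
$$

\Step{Step 4: the limit passage}
In the identity \eqref{weak-G} for $\FF_h$, the uniformly convergent $\FF_h$ is
multiplied by weakly convergent factors. So the identity passes to the limit, and
$\FF=\FF[\uu]$. The frozen values $\FF_h(t_k)$ also converge uniformly to
$\FF(t)$. Hence $\ell_h\to\ell$ strongly in $L^2(I;U^*)$.

Fix $0<a<b<\tau$ and $\widetilde\uu\in U$. For small $h$,
$$
\int_a^b\RR(\uu_h)-\langle\ell_h,\uu_h\rangle\,\dd t\le
\int_a^b\RR(\widetilde\uu)-\langle\ell_h,\widetilde\uu\rangle\,\dd t .
$$
The functional $\int_a^b\RR(\cdot)\,\dd t$ on $L^2(I;U)$ is convex and, by Fatou's
lemma, lower semicontinuous. It is thus weakly lower semicontinuous, and the
inequality holds for $\uu$ and $\ell$. Since $a$ and $b$ are arbitrary, the
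integrands satisfy it a.e.\ on $(0,\tau)$. Letting $\widetilde\uu$ run through a
countable dense subset of $U$, we obtain \eqref{P} a.e.\ on $(0,\tau)$. Therefore
\eqref{R} holds.

If the scheme stopped for infinitely many $h$, we would have
$N(\FF(\tau))=\lim N(\FF_h(\tau_h))\ge R+1$, contradicting \eqref{R}. Hence
$\tau=T$, and \eqref{P} and \eqref{energy} hold a.e.\ on $I$.

Set $(\vv,\Lp)=\uu$ and $\Fe=\FF$. Then $\Lp\in L^\infty(I;W)$ by
\eqref{min-bound}, and $\varrho\in L^\infty(Q)$ by \eqref{R}. Minimality in $\LL$
gives \eqref{weak-L}. The Euler-Lagrange equation in $\vv$, integrated in time, is
\eqref{weak-v}. Its terms are integrable: \eqref{energy} gives
$\nabla\ee(\vv)\in L^p(Q)$ and $\xi'(\ee(\vv)){:}\ee(\vv)\in L^1(Q)$, and
convexity gives $|\xi'(e)|\le\xi'(e){:}e+C(1+|e|)$. The regularity of $\Fe$ with
exponent $\min(r,p,q)$ is Lemma~\ref{lem}(b).

\Step{Step 5: exponents larger than $q$}
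Only here do we use elliptic regularity, and only for exponents outside the range
reached by the estimates of \cite{R22}. Let $w\in W^{1,q}(\Om;\R^n)$, $q\ge2$, be a
weak solution of $-\Div(|\nabla w|^{q-2}\nabla w)=Z\in L^\infty$ with the
homogeneous Neumann condition on a smooth bounded domain. Cianchi and Maz'ya proved
that
\begin{align*}
\|\nabla w\|_\infty^{q-1}&\le C\|Z\|_\infty&&\text{for }d=3
\quad\text{\cite[Thm.~2.4]{CM14}},\\
\big\||\nabla w|^{q-2}\nabla w\big\|_{W^{1,2}}&\le C\|Z\|_2&&\text{for }d=2
\quad\text{\cite{CM19}}.
\end{align*}
In both cases $\|\nabla w\|_m^{q-1}\le C_m\|Z\|_\infty$ for all $m<\infty$.

Compare the minimizer $\Lp(t)$ with $\Lp(t)\pm\lambda\widetilde\LL$ and let
$\lambda\downarrow0$. Since $\Lp$ and $\MM(\Fe)$ are bounded on $Q$ and $\zeta$ is
locally Lipschitz on $\Dev$, we get
$$
\Big|\int_\Om|\nabla\Lp|^{q-2}\nabla\Lp\tdot\nabla\widetilde\LL\,\dd x\Big|
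\le C\|\widetilde\LL\|_1\qquad\text{for all }\widetilde\LL\in W\text{ and a.a.\ }t.
$$
So $\Lp(t)$ solves the above Neumann problem in $\Dev\cong\R^{d^2-1}$ with
$\|Z\|_\infty\le C$. Hence $\Lp\in L^\infty(I;W^{1,m})$ for all $m<\infty$. Now
Lemma~\ref{lem}(b) applies to \eqref{sys-F} with $m=p$ and $s=\bar r$, which
completes (i).

\Step{Step 6: the plastic distortion}
Apply Lemma~\ref{lem}(a) with $BG=\Lp G$ and $m=q$. Liouville's formula and
$\operatorname{tr}\Lp=0$ show that $\det\Fp$ is constant along trajectories. This
proves (ii) and gives $\det(\Fe\Fp)=\det\Fe\ge1/R$.

For (iii), Lemma~\ref{lem}(b) with $m=\max(q,s)$ gives
$\Fp\in L^\infty(I;W^{1,s})$ and
$\|\partial_t\Fp(t)\|_s\le C(1+\|\vv(t)\|_V)$. We always have $\vv\in L^2(I;V)$.
If the loads are $L^p$ in time, then $\vv\in L^p(I;V)$ by \eqref{min-bound}. If
$V$ contains no nonzero affine field, then $\|\nabla\ee(\cdot)\|_p$ is an
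equivalent norm on $V$, and again $\vv\in L^p(I;V)$. The claims on $\Fe\Fp$ follow
from \eqref{mult}, from $\Fp\in L^\infty(I;L^{s^*})$, and from
$\partial_t(\Fe\Fp)=(\partial_t\Fe)\Fp+\Fe\partial_t\Fp$.
\end{proof}

\begin{remark}[{\sl A transported density}]
Above, $\varrho_0$ is a fixed function of $\xx$, as in \cite[Def.~4.2]{R22}. For an
inhomogeneous body one may prefer $\varrho=\sigma/\!\det\Fe$ with $\dot\sigma=0$
and $\sigma(0)=\varrho_0$. The proof covers this reading when
$\varrho_0\in L^\infty\cap W^{1,1}$, which is assumed in \cite{R22}. Replace
$\varrho_0$ in $\ell_h$ by $\sigma_h(t_k)$, where $\sigma_h$ is $\varrho_0$
composed with the inverse flow of $\vv_h$. As in Lemma~\ref{lem}, $\sigma_h$ is
bounded in $L^\infty(Q)\cap L^\infty(I;W^{1,1})\cap H^1(I;L^1)$. A subsequence
thus converges in $C(I;L^1)$, and \eqref{weak-G} identifies the limit as $\sigma$.
Dominated convergence again gives $\ell_h\to\ell$ in $L^2(I;U^*)$, and nothing
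else changes.
\end{remark}

\section{Limits of the statement -- three counterexamples}\label{sec-ex}

The data in each example satisfy the hypotheses of \cite[Prop.~4.3]{R22}. By a
solution we mean a weak solution with the regularity claimed there. In particular,
$\Fe$ is continuous on $\overline Q$.

\begin{remark}[{\sl Linear growth of $\zeta$}]\label{rem-A}
Let $d=2$, $\zeta=|\cdot|$ on $\Dev$,
$\varphi(F)=\frac12|F|^2+(\det F)^{-\varkappa}$ and
$\Fez=\operatorname{diag}(2,\frac12)$. Test \eqref{weak-L} by $\Lp+\chi(t)A$,
where $\chi\ge0$ and $A=\operatorname{diag}(1,-1)$. This gives
$\int_\Om\MM(\Fe(t)){:}A\,\dd x\le\sqrt2\,|\Om|$ for a.a.\ $t$, and by continuity
for $t=0$. But $\MM(\Fez){:}A=15/4$. So no solution exists.
\end{remark}

For the other two examples, let $\Om$ be the unit ball of $\R^3$, with the standard
basis $\bm i_1,\bm i_2,\bm i_3$, and take
\begin{gather*}
\xi=0,\qquad\zeta=|\cdot|^2,\qquad\nu=\mu=\kappa=\varrho_0=1,\qquad\Fez=\bbI,\\
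\varphi(F)=1+\max\big((\det F)^{-6}-2,\,0\big)^2,\qquad\varkappa=6,\qquad r>6 .
\end{gather*}
For any solution, $\det\Fe$ is close to $1$ on some initial time interval. There
$\TT(\Fe)=\bbI$ and $\MM(\Fe)=0$. Hence $\Lp=0$ and
\begin{equation}\label{red}
\langle\Phi'(\vv),\ww\rangle=\int_\Om\varrho\GR{\cdot}\ww\,\dd x
+\int_\Ga\ff{\cdot}\ww\,\dd S\qquad\text{for all }\ww\in V\text{ and a.a.\ }t .
\end{equation}
We work on this interval.

\begin{remark}[{\sl Time integrability of $\partial_t\Fp$}]\label{rem-B}
Take $p=q=r=7$, $\GR=0$ and $\ff=t^{-1/p}\,\bm i_3{\times}\xx$. Since $\Phi$ is
strictly convex, \eqref{red} forces $\vv=t^{-1/p}\,\bm i_3{\times}\xx$. The datum
$\Fpz=\bbI+x_1\bm i_1{\otimes}\bm i_2$ is then transported by a rigid rotation. So
$\|\partial_t\Fp(t)\|_s=t^{-1/p}\|x_2\|_s$, which is not in $L^p$ near $t=0$.
\end{remark}

\begin{remark}[{\sl Large $r$}]\label{rem-C}
Let $r>6(p{-}1)$ and $\beta=3/r$, so that $\beta(p{-}1)<\frac12$. Choose a smooth
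positive $\gamma$ on $(0,1]$ with $\gamma(z)=z^{1-\beta}$ near $0$ and
$\gamma'(1)=0$. Put
$$
\omega(z)=\int_0^z\frac{\gamma(z')}{z'}\,\dd z',\qquad
\vv_*(\xx)=\omega(|\xx|)\,\bm i_3{\times}\xx .
$$
Then $\vv_*\in V$, $\Div\vv_*=0$ and $\ee(\vv_*)=\gamma(|\xx|)A(\xx/|\xx|)$, where
$A(\zz)=\operatorname{sym}((\bm i_3{\times}\zz){\otimes}\zz)$ on the unit sphere.
The derivative of $A$ in a tangent direction $\bm a$ has the
$\zz{\otimes}\zz$-component $(\bm i_3{\times}\bm a){\cdot}\zz$. At the poles this
derivative equals $\operatorname{sym}((\bm i_3{\times}\bm a){\otimes}\zz)$. So the
tangential gradient of $A$ vanishes nowhere, and $|\nabla\ee(\vv_*)|\ge c>0$.

The hyperstress
$\mathfrak H_{ijk}=|\nabla\ee(\vv_*)|^{p-2}\partial_ke_{ij}(\vv_*)$ is therefore
smooth away from $0$. It is homogeneous of degree $-\beta(p{-}1)$ near $0$, and
$\mathfrak H_{ijk}n_k=0$ on $\Ga$. Integrating by parts twice, we see that $\vv_*$
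satisfies \eqref{red} with $\varrho=1$, a smooth $\ff$, and
$g_i=\partial_j\partial_k\mathfrak H_{ijk}\in L^{6/5}(\Om)$. Take these
time-independent loads as data.

Let $\vv$ be the velocity of any solution and put $\ww=\vv-\vv_*$. For tensors $a$
and $b$ one has
$(|a|^{p-2}a-|b|^{p-2}b){\cdot}(a-b)\ge\frac12|b|^{p-2}|a-b|^2$. Hence
\eqref{red} and $H^2\subset L^\infty$ give
$$
c\|\ww\|_{H^2}^2\le\langle\Phi'(\vv)-\Phi'(\vv_*),\ww\rangle
\le C\|\varrho-1\|_6\|\GR\|_{6/5}\|\ww\|_{H^2}.
$$
Thus $\|\Div\vv\|_6\le C\|\ww\|_{H^2}\le C\|\varrho-1\|_6$. Integrating
$\dot\varrho=-\varrho\Div\vv$ along trajectories gives
$\|\varrho(t)-1\|_6\le C\int_0^t\|\Div\vv\|_6\,\dd t'$. By Gronwall's inequality,
$\varrho=1$ and $\vv=\vv_*$.

Consequently $\Fe(t,\yy(t,\XX))=\nabla\yy(t,\XX)$, where $\yy(t,\cdot)$ rotates
$\XX$ about $\bm i_3$ by the angle $t\omega(|\XX|)$. Near $0$ we have
$\nabla^2\yy(t)=t\nabla^2\vv_*+O(1)$, and $\nabla^2\vv_*$ is nonzero and
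homogeneous of degree $-3/r$. So $\Fe(t)\notin W^{1,r}$ for small $t>0$, although
$\Fez=\bbI$.
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{BKS} B.~Bene\v sov\'a, M.~Kampschulte, S.~Schwarzacher.
A variational approach to hyperbolic evolutions and fluid-structure interactions.
arXiv:2008.04796.

\bibitem{CM14} A.~Cianchi, V.G.~Maz'ya.
Global boundedness of the gradient for a class of nonlinear elliptic systems.
{\it Arch. Ration. Mech. Anal.} 212 (2014), 129--177; arXiv:1212.5773.

\bibitem{CM19} A.~Cianchi, V.G.~Maz'ya.
Optimal second-order regularity for the $p$-Laplace system.
{\it J. Math. Pures Appl.} 132 (2019), 41--78.

\bibitem{HK} T.J.~Healey, S.~Kr\"omer.
Injective weak solutions in second-gradient nonlinear elasticity.
{\it ESAIM Control Optim. Calc. Var.} 15 (2009), 863--871.

\bibitem{Pir} O.~Pironneau.
On the transport-diffusion algorithm and its applications to the Navier-Stokes
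equations. {\it Numer. Math.} 38 (1982), 309--332.

\bibitem{R22} T.~Roub\'\i\v cek.
Quasistatic hypoplasticity at large strains Eulerian.
{\it J. Nonlinear Sci.} 32 (2022), Art.~45. Statements and numbering are quoted
from the arXiv version dated 24 February 2022.

\bibitem{R24} T.~Roub\'\i\v cek.
Time discretization in visco-elastodynamics at large displacements and strains in
the Eulerian frame. arXiv:2407.18799.

\bibitem{RS} T.~Roub\'\i\v cek, U.~Stefanelli.
Viscoelastodynamics of swelling porous solids at large strains by an Eulerian
approach. {\it SIAM J. Math. Anal.} 55 (2023).

\bibitem{RT} T.~Roub\'\i\v cek, G.~Tomassetti.
Inhomogeneous finitely-strained thermoplasticity with hardening by an Eulerian
approach. arXiv:2304.05918.

\bibitem{Sim} J.~Simon.
Compact sets in the space $L^p(0,T;B)$.
{\it Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\end{thebibliography}
}

\end{document}
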